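\documentclass[amsmath,amssymb,onecolumn]{revtex4}
\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Fully localized rogue waves in the Davey-Stewartson-I equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogue waves of the Davey-Stewartson-I equation are constructed whose envelope and mean flow tend to a uniform nonzero background in every direction of space-time. They are smooth, have finite energy, and are given by Gram determinants of wave packets. No lumps, infinite crests or dark solitons accompany them. At space-time distance $R$ the envelope differs from the background by $O(R^{-2/3})$, and the intensity and mean flow by $O(R^{-1})$. An explicit $2\times2$ determinant gives an isolated peak of any prescribed height. It is proved that none of the nontrivial rational solutions of Ohta and Yang is localized in this sense, but that each of them is, up to a constant phase, a locally uniform limit of the new rogue waves. It is also proved that, at a given instant, the new rogue waves approximate arbitrary smooth Cauchy data on any bounded region.
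\end{abstract}

\maketitle

\section{Introduction}

A rogue wave is a large event of limited extent and limited duration on an otherwise ordinary wave train \cite{Kharif}. Its standard model is Peregrine's solution of the nonlinear Schr\"odinger equation, which returns to a plane wave in every direction of the $(x,t)$ plane \cite{Peregrine}. In two space dimensions, wave packets on shallow water with strong surface tension obey the Davey-Stewartson-I (DSI) equation for an envelope $A$ and a mean flow $Q$ \cite{DS,AS}. We call a solution \emph{fully localized} if $A$ tends to a nonzero constant and $Q$ tends to a constant as $x^2+y^2+t^2\to\infty$.

The known rogue waves of the DSI equation are localized only in part. Tajiri and Arai found the line rogue wave \cite{TA}. Ohta and Yang derived rational solutions of arbitrary order \cite{OY}. Their multi-rogue waves have infinite crests, and their higher-order rogue waves carry lumps which survive at large times. Within this rational family, Yang and Yang found rogue waves with closed crests \cite{YY1} and gave conditions for the transient part of the wave to be spatially bounded \cite{YY2}. These waves also sit on a background containing lumps, whose large-time behavior was studied in \cite{YZY}. The doubly localized waves of Rao, Fokas and He \cite{RFH} arise on dark solitons, which for special parameters are absent from the mean flow. Waves that decay in space and time are known on a \emph{zero} background, for instance in the DSII equation \cite{Guo}. We know of no earlier nontrivial fully localized solution of the DSI equation.

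In this paper, an infinite-dimensional family of fully localized rogue waves is constructed, and its decay rates are determined (Theorem 1). The family contains isolated peaks of every height (Theorem 2). No nontrivial rational solution of \cite{OY} is fully localized, yet all of them are limits of the new waves (Theorem 3). Finally, the new waves can take any shape on a bounded region, to any accuracy (Theorem 4).

The algebraic tools are classical. Gram determinants and binary Darboux transformations with arbitrary eigenfunctions are treated in \cite{MS,Nimmo}, solutions with functional parameters go back to the dressing method \cite{ZS,FZ}, and we use the determinant lemma of \cite{OY}. The idea of approximating local solutions of a dispersive equation by decaying global ones appears in \cite{EP}. What is new here is the choice of spectral data that gives regular, fully localized waves, together with the estimates and approximation theorems for them.

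\section{Localized solutions in the Davey-Stewartson-I equation}

We write the DSI equation as
\begin{equation}\label{DSI}
iA_t=A_{xx}+A_{yy}+(\epsilon|A|^2-2Q)A,\qquad Q_{xx}-Q_{yy}=\epsilon(|A|^2)_{xx},
\end{equation}
with $\epsilon=\pm1$. The background is $(A,Q)=(\sqrt2,\epsilon)$. If $f$ is real and nowhere zero, then
\begin{equation}\label{trans}
A=\sqrt2\,g/f,\qquad Q=\epsilon-2(\log|f|)_{xx}
\end{equation}
solves (\ref{DSI}) provided that
\begin{equation}\label{bil}
(D_x^2+D_y^2-iD_t)g\cdot f=0,\qquad (D_x^2-D_y^2)f\cdot f=2\epsilon(f^2-|g|^2).
\end{equation}
Put $\xi=(x+y)/2$, $\eta=\epsilon(x-y)/2$, $X=(\xi,\eta,t)$ and $R=(x^2+y^2+t^2)^{1/2}$. Define
\[
E(p)=\exp\Big[p\xi+\frac{\eta}{p}-\frac i2(p^2-p^{-2})t\Big],\qquad
\theta(k)=k\xi-\frac\eta k+\frac12(k^2-k^{-2})t,
\]
so that $E(ik)=e^{i\theta(k)}$.

All solutions in this paper are built from a column vector $\varphi$, whose entries are superpositions of $E(p)$ and its $p$-derivatives, and a Hermitian matrix $M$ satisfying
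\begin{equation}\label{dM}
M_\xi=\varphi\varphi^\dagger,\qquad M_\eta=\varphi_\eta\varphi_\eta^\dagger,\qquad
M_t=\frac i2\big(\varphi\varphi_\xi^\dagger-\varphi_\xi\varphi^\dagger+\varphi_{\eta\eta}\varphi_\eta^\dagger-\varphi_\eta\varphi_{\eta\eta}^\dagger\big).
\end{equation}
These equations are compatible because $\varphi_{\xi\eta}=\varphi$ and $2i\varphi_t=\varphi_{\xi\xi}-\varphi_{\eta\eta}$. We take
\begin{equation}\label{fg}
f=\det M,\qquad g=\det(M-\varphi\varphi_\eta^\dagger),\qquad\text{so that}\qquad A=\sqrt2\,\big(1-\varphi_\eta^\dagger M^{-1}\varphi\big).
\end{equation}
The first two relations in (\ref{dM}) give
\begin{equation}\label{logf}
(\log|f|)_\xi=\varphi^\dagger M^{-1}\varphi,\qquad(\log|f|)_\eta=\varphi_\eta^\dagger M^{-1}\varphi_\eta,\qquad(\log|f|)_{\xi\eta}=1-\tfrac12|A|^2.
\end{equation}

Rational solutions use finitely many values of $p$ off the imaginary axis. We use instead a continuum of values on one half of that axis. The proofs of all four theorems are in the appendix.

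\vspace{0.3cm}
\noindent{\bf Theorem 1} \ Let $w=(w_1,\dots,w_N)^T$ be a smooth complex vector function with compact support in $0<k<\infty$, and let $C$ be a constant Hermitian matrix. Set
\begin{equation}\label{data}
\varphi=\int w(k)e^{i\theta(k)}dk,\qquad
M=C+\iint w(k)w(l)^\dagger\,\frac{e^{i[\theta(k)-\theta(l)]}-1}{i(k-l)}\,dk\,dl .
\end{equation}
Assume that the two constant matrices
\begin{equation}\label{Mpm}
M_\pm=C+\int_0^{\pm\infty}(\varphi\varphi^\dagger)(\xi,0,0)\,d\xi
\end{equation}
are nonsingular and have the same number of positive eigenvalues. Then (\ref{trans}) and (\ref{fg}) define a smooth solution of (\ref{DSI}) on $\mathbb R^3$ with the following properties.

\noindent(a) There is a constant $K$ such that, for all $(x,y,t)$,
\[
|A-\sqrt2|\le\frac{K}{(1+R)^{2/3}},\qquad
|A_x|+|A_y|+\big||A|^2-2\big|+|Q-\epsilon|\le\frac K{1+R}.
\]
(b) For each $T>0$ there is a constant $K_T$ such that, for $|t|\le T$,
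\[
|A-\sqrt2|\le\frac{K_T}{1+R},\qquad
|A_x|+|A_y|+\big||A|^2-2\big|+|Q-\epsilon|\le\frac{K_T}{(1+R)^2}.
\]

\vspace{0.1cm}
We call data $(w,C)$ that satisfy these hypotheses \emph{admissible}. By (a) the solution is fully localized. By (b) it has finite energy at each time, in the sense that $A_x$, $A_y$, $|A|^2-2$ and $Q-\epsilon$ belong to $L^2(\mathbb R^2)$.

The simplest solution has $N=1$ and $M_-=c>0$:
\begin{equation}\label{one}
A=\sqrt2\left[1-\frac{\varphi\,\bar\varphi_\eta}{c+\int_{-\infty}^\xi|\varphi(\xi',\eta,t)|^2d\xi'}\right].
\end{equation}
For real $w$, the function $|\varphi(\xi,0,0)|$ is even, and Plancherel's theorem gives
\[
A(0,0,0)=\sqrt2\left[1-i\,\frac{\int w\,dk\,\int k^{-1}w\,dk}{c+\pi\int w^2dk}\right].
\]
If $w$ is close to the indicator function of $[1/\Lambda,1]$, this value grows like $\log\Lambda$. So the amplitude is unbounded already within the case $N=1$.

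The solution (\ref{one}) also shows that the exponent $2/3$ in Theorem 1 is sharp. Choose $k_0$ with $w(k_0)\neq0$, and let $X\to\infty$ along the line on which $\theta'(k_0)=\theta''(k_0)=0$. By the first paragraph of the proof of Lemma 2 below, $k_0$ is the only stationary point and $\theta'''(k_0)\ne0$. The method of stationary phase then shows that $|\varphi|$ and $|\varphi_\eta|$ are of exact order $R^{-1/3}$. The denominator in (\ref{one}) is bounded, so $|A-\sqrt2|$ is of exact order $R^{-2/3}$.

\section{Fully localized rogue waves in the Davey-Stewartson-I equation}

We now describe the waves that Theorem 1 produces for particular choices of data.

\subsection{Single-peak rogue waves}

Fix $H>0$ and a smooth function $w_0\ge0$ with compact support in $(0,\infty)$ and $\int w_0=1$. Take $N=2$ and
\begin{equation}\label{peak}
w_1(k)=\Lambda^{-1/2}w_0\Big(\frac k\Lambda\Big),\qquad
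w_2(k)=\frac{i\Lambda^{-1/2}}{k}\,w_0\Big(\frac1{\Lambda k}\Big),\qquad
C=-\frac\Lambda H\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}

\vspace{0.2cm}
\noindent{\bf Theorem 2} \ For large $\Lambda$ the data (\ref{peak}) are admissible. Uniformly on the whole of $\mathbb R^3$,
\begin{equation}\label{peakA}
A=\sqrt2\,\big[1+H\,\Phi(\xi,\eta,t)\,\Phi(\eta,\xi,t)\big]+O(\Lambda^{-1}),\qquad
\Phi=\int w_0(\kappa)e^{i\theta(\Lambda\kappa)}d\kappa .
\end{equation}
Here $|\Phi|\le\Phi(0,0,0)=1$ and $|\Phi(\xi,\eta,t)|\le K(1+\Lambda|\xi|+\Lambda^2|t|)^{-1/3}$, with $K$ independent of $\Lambda$.

\vspace{0.2cm}
Thus, as $\Lambda\to\infty$, both $|A(0,0,0)|$ and the maximum of $|A|$ over all space-time tend to $1+H$ times the background. Outside any fixed neighborhood of the origin of space-time, $A$ tends to $\sqrt2$ uniformly. The envelope therefore shows one large event, at one place and one time, and is as quiet as we wish everywhere else.

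\subsection{Localized versions of the rational rogue waves}

The rational solutions of \cite{OY} are given by (\ref{trans}) and (\ref{fg}) with
\begin{equation}\label{OY}
\varphi_i=\mathcal A_iE(p_i),\qquad
M_{ij}=\mathcal A_i\bar{\mathcal A}_j\frac{E(p_i)\overline{E(p_j)}}{p_i+\bar p_j},\qquad
\mathcal A_i=\sum_{n=0}^{n_i}c_{i,n_i-n}(p_i\partial_{p_i})^n .
\end{equation}
We assume only what is needed for these formulas to make sense: $p_i+\bar p_j\ne0$ for all $i,j$, and $f\not\equiv0$. Our $A$ is that of \cite{OY} multiplied by the constant phase factor $\prod_i(-p_i/\bar p_i)$. The family includes the solutions of \cite{YY1,YY2}.

To localize these solutions, we replace each $(p\partial_p)^nE(p)$ by a wave packet. Write $p=ie^s$ with $0<|\im s|<\pi$. Let $\chi$ be a smooth function equal to $1$ on $[-4,4]$ and supported in $[-5,5]$. For $\nu>0$ define
\begin{equation}\label{gauss}
w_\nu^{p,n}(k)=\frac{(-1)^n}{k}\,\chi(\log k-\re s)\,G_\nu^{(n)}(\log k-s),\qquad G_\nu(z)=\sqrt{\frac\nu\pi}\,e^{-\nu z^2},
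\end{equation}
where $G_\nu^{(n)}$ is the $n$th derivative.

\vspace{0.3cm}
\noindent{\bf Theorem 3} \ Let $(A,Q)$ be a rational solution (\ref{OY}). It is nonsingular, and the following hold.

\noindent(a) Unless $|A|\equiv\sqrt2$, the amplitude $|A|$ does not tend to $\sqrt2$ as $R\to\infty$.

\noindent(b) For large $\nu$ the data
\[
w_{\nu,i}=\sum_{n=0}^{n_i}c_{i,n_i-n}\,w_\nu^{p_i,n},\qquad
C_\nu=M(0)+\nu^{-1/2}\operatorname{diag}(\operatorname{sgn}\re p_i)
\]
are admissible. As $\nu\to\infty$, the corresponding fully localized solutions converge to $(A,Q)$ with all derivatives, uniformly on compact subsets of $\mathbb R^3$.

\vspace{0.2cm}
For example, the line rogue wave with $N=n_1=p_1=1$ and $c_{11}=0$ is localized by a density proportional to
\[
\chi(\log k)\,\big(\log k+\tfrac{i\pi}2\big)\,k^{-1-i\pi\nu}\,e^{-\nu(\log k)^2}.
\]
For large $\nu$ the resulting wave has a nearly straight crest, as long as we please and of height close to $3\sqrt2$, and it still decays in all directions. The crossed, parabolic and ring-shaped patterns of \cite{OY,YY1,YY2} are localized in the same way, together with their evolution over any finite time.

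\subsection{Rogue waves of arbitrary shape}

The shapes of fully localized rogue waves are not confined to the rational patterns. The only restriction at a given instant is the second equation of (\ref{DSI}), which every solution must obey.

\vspace{0.3cm}
\noindent{\bf Theorem 4} \ Let $A_0$ (complex) and $Q_0$ (real) be smooth functions on $\mathbb R^2$ with $(Q_0)_{xx}-(Q_0)_{yy}=\epsilon(|A_0|^2)_{xx}$. For every closed disk $D$, integer $m\ge0$ and $\delta>0$, there are admissible data whose solution satisfies
\[
\|A(\cdot,\cdot,0)-A_0\|_{C^m(D)}+\|Q(\cdot,\cdot,0)-Q_0\|_{C^m(D)}<\delta .
\]

\vspace{0.1cm}
In particular, the positions, heights and phases of any finite collection of peaks and crests can be prescribed to any accuracy. It also follows that no observation of a bounded region, made at one instant and with finite precision, can rule out that the wave came from a uniform background and will return to it.

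\section{Summary}

We have shown that the DSI equation has rogue waves which are localized in $x$, $y$ and $t$ on a uniform nonzero background. They are given by finite determinants, and they reach any height and approximate any shape. The rational solutions of \cite{OY} lack this localization, but all lie in the closure of the new family. The new waves are built from oscillatory modes, so their growth is a nonlinear form of dispersive focusing \cite{Kharif} rather than of modulation instability. Theorem 2 controls the envelope on all of space-time. In Theorems 3 and 4, by contrast, the decay constants depend on the accuracy required, and we make no claim about the size of the wave at intermediate distances. We also leave open whether solutions outside this family can decay faster than $R^{-2/3}$.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

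This appendix contains the proofs of Theorems 1--4. The letter $K$ denotes constants that may change from line to line. We start from Lemma 1 of \cite{OY}.

\vspace{0.2cm}
\noindent{\bf Lemma 1} \cite{OY} \ Suppose that functions of $x_{\pm1},x_{\pm2}$ satisfy
\begin{gather*}
\partial_{x_r}\varphi_i^{(n)}=\varphi_i^{(n+r)},\qquad \partial_{x_r}\psi_j^{(n)}=-\psi_j^{(n-r)}\quad(r=\pm1,\pm2),\qquad
m_{ij}^{(n+1)}-m_{ij}^{(n)}=\varphi_i^{(n)}\psi_j^{(n+1)},\\
\partial_{x_1}m_{ij}^{(n)}=\varphi_i^{(n)}\psi_j^{(n)},\qquad
\partial_{x_2}m_{ij}^{(n)}=\varphi_i^{(n+1)}\psi_j^{(n)}+\varphi_i^{(n)}\psi_j^{(n-1)},\\
\partial_{x_{-1}}m_{ij}^{(n)}=-\varphi_i^{(n-1)}\psi_j^{(n+1)},\qquad
\partial_{x_{-2}}m_{ij}^{(n)}=-\varphi_i^{(n-2)}\psi_j^{(n+1)}-\varphi_i^{(n-1)}\psi_j^{(n+2)}.
\end{gather*}
Evaluate $\tau_n=\det(m_{ij}^{(n)})$ at $x_1=\xi$, $x_{-1}=\eta$, $x_{\pm2}=\mp it/2$. If $\bar\tau_n=\tau_{-n}$ there, then $f=\tau_0$ and $g=\tau_1$ solve (\ref{bil}).

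\vspace{0.2cm}
Next we estimate the integrals $J[u]=\int u(k)e^{i\theta(k)}dk$. We use van der Corput's lemma \cite[Ch.~VIII]{Stein}: if $j\ge2$ and $|\theta^{(j)}|\ge\lambda$ on an interval, then the integral of $ue^{i\theta}$ over that interval is at most $c_j\lambda^{-1/j}(\sup|u|+\int|u'|)$ in modulus.

\vspace{0.2cm}
\noindent{\bf Lemma 2} \ Let $I\subset(0,\infty)$ be a compact interval. For $\lambda=|X|\ge1$ one can choose $k_*=k_*(X)$ in a fixed compact subset of $(0,\infty)$ so that, for all smooth $u,v$ supported in $I$,
\begin{equation}\label{osc1}
|J[u]|\le K\lambda^{-1/3},\qquad |J[u]|\,|J[(k-k_*)v]|\le K\lambda^{-1}.
\end{equation}
For $|t|\le T$ one can choose $k_*$ so that
\begin{equation}\label{osc2}
|J[u]|\le K\lambda^{-1/2},\qquad|J[(k-k_*)v]|\le K\lambda^{-3/2}.
\end{equation}
The constants depend on $u$, $v$ and $T$, but not on $X$.

\vspace{0.1cm}
\noindent{\bf Proof} \ Write $X=\lambda\omega$ and $h=\theta'/\lambda$. Then $k^3h=\omega_3k^4+\omega_1k^3+\omega_2k+\omega_3$. By Descartes' rule of signs, $h$ has at most two positive zeros counted with multiplicity, and at most one if $\omega_3=0$.

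By compactness of the unit sphere it suffices to treat $\omega$ near a fixed direction $\omega^0$. Let $h^0$ be the corresponding function $h$. After a smooth partition of unity, the parts of the integrals away from the zeros of $h^0$ are $O(\lambda^{-2})$, by integration by parts.

Suppose first that all zeros of $h^0$ in $I$ are simple. Van der Corput's lemma gives $J=O(\lambda^{-1/2})$, so (\ref{osc1}) holds with any $k_*\in I$. For (\ref{osc2}) we need only consider $\omega^0_3=0$. If $h^0$ has no zero in $I$, any $k_*$ will do. Otherwise let $k_*$ be the zero of $h$ near the unique zero of $h^0$. Then $(k-k_*)/h$ is smooth, uniformly in $\omega$, and one integration by parts gains a factor $\lambda^{-1}$. This proves (\ref{osc2}).

Suppose now that $h^0$ has a double zero in $I$. It is then the only positive zero. Let $k_*$ be the nearby zero of $h'$, and put
\[
z=k-k_*,\qquad\mu=h(k_*),\qquad\rho=\max(|\mu|^{1/2},\lambda^{-1/3}).
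\]
In a fixed small neighborhood of the double zero, $|h'|$ is comparable to $|z|$ and $|h-\mu|$ is comparable to $z^2$. We claim that
\begin{equation}\label{claim}
|J[z^ju]|\le K\lambda^{-1/2}\rho^{\,j-1/2},\qquad j=0,1.
\end{equation}
This implies (\ref{osc1}). Fix a large constant $b$. On $|z|\ge b\rho$, the function $|h|$ is comparable to $z^2$, so $|(z^ju/h)'|\le K|z|^{j-3}$. Integration by parts bounds this part by $K\lambda^{-1}\rho^{j-2}$, which suffices because $\lambda\rho^3\ge1$.

It remains to treat $|z|\le b\rho$. If $\rho=\lambda^{-1/3}$, the trivial bound $K\rho^{j+1}$ suffices. If $\rho=|\mu|^{1/2}$, we split once more. On $|z|\le\rho/b$ we have $|h|\ge\rho^2/2$, and integration by parts again gives $K\lambda^{-1}\rho^{j-2}$. On $\rho/b\le|z|\le b\rho$ we have $|\theta''|\ge\lambda\rho/K$, and van der Corput's lemma gives $K(\lambda\rho)^{-1/2}\rho^j$. This proves (\ref{claim}). \hfill$\Box$

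\vspace{0.2cm}
\noindent{\bf Proof of Theorem 1} \ Let $\zeta(p)=\sum_{r=\pm1,\pm2}p^rx_r$, and set
\begin{gather*}
\varphi_i^{(n)}=\int w_i(k)(ik)^ne^{\zeta(ik)}dk,\qquad
\psi_j^{(n)}=\int\bar w_j(l)(il)^{-n}e^{-\zeta(il)}dl,\\
m_{ij}^{(n)}=C_{ij}+\iint w_i(k)\bar w_j(l)\frac{(k/l)^ne^{\zeta(ik)-\zeta(il)}-1}{i(k-l)}\,dk\,dl .
\end{gather*}
The singularity at $k=l$ is removable, and the relations of Lemma 1 hold under the integral sign. For real $X$ we have $\zeta(ik)=i\theta(k)$. Exchanging $k$ and $l$ gives $\overline{m_{ij}^{(n)}}=m_{ji}^{(-n)}$, so $\bar\tau_n=\tau_{-n}$. Also $m^{(0)}=M$ and $m^{(1)}=M-\varphi\varphi_\eta^\dagger$. Hence (\ref{fg}) solves (\ref{bil}), and $M$ satisfies (\ref{dM}).

By the Riemann-Lebesgue lemma, the bounded matrices $M_\eta$ and $M_t$ tend to zero as $\xi\to\pm\infty$. Hence $M\to M_\pm$ as $\xi\to\pm\infty$, for every fixed $(\eta,t)$. Since $M_\xi\ge0$,
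\begin{equation}\label{order}
M_-\le M(X)\le M_+\qquad\text{for all }X .
\end{equation}
The $j$th eigenvalue of $M$ therefore lies between the $j$th eigenvalues of $M_-$ and $M_+$. By hypothesis these are nonzero and of the same sign. So $M^{-1}$ is bounded on $\mathbb R^3$, and the solution is smooth.

The bounds on $A-\sqrt2$ follow from (\ref{fg}) and Lemma 2. By (\ref{fg}) and (\ref{logf}), each of $A_x$, $A_y$, $|A|^2-2$ and $Q-\epsilon$ is a linear combination of $\xi$- and $\eta$-derivatives of forms $J[u]^\dagger M^{-1}J[v]$, with $u,v\in\{w,-iw/k\}$. For any real $k_*$, the $\xi$-derivative of such a form equals
\[
J[i(k-k_*)u]^\dagger M^{-1}J[v]+J[u]^\dagger M^{-1}J[i(k-k_*)v]-J[u]^\dagger M^{-1}\varphi\,\varphi^\dagger M^{-1}J[v],
\]
because the terms containing $k_*$ cancel. The $\eta$-derivative has the same form, with $(k-k_*)/(kk_*)$ in place of $k-k_*$ and $\varphi_\eta$ in place of $\varphi$. By Lemma 2, the first two terms are $O(R^{-1})$ and the third is $O(R^{-4/3})$. For $|t|\le T$ all three are $O(R^{-2})$. \hfill$\Box$

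\vspace{0.2cm}
\noindent{\bf Proof of Theorem 2} \ Replacing $k$ by $1/k$ turns $\theta$ into $-\theta$ with $\xi$ and $\eta$ exchanged. Changing variables in (\ref{data}), we find, uniformly in $X$,
\[
\varphi_1=\Lambda^{1/2}\Phi(\xi,\eta,t),\qquad
\bar\varphi_{2,\eta}=\Lambda^{1/2}\Phi(\eta,\xi,t),\qquad
\varphi_{1,\eta},\ \varphi_2=O(\Lambda^{-1/2}).
\]
The matrix $M_+-M_-=2\pi\int ww^\dagger dk$ is bounded independently of $\Lambda$. The inequality (\ref{order}) did not use admissibility, and $C=M(0)$. Hence $M_\pm-C$ and $M-C$ are $O(1)$ uniformly. The eigenvalues of $C$ are $\pm\Lambda/H$. So for large $\Lambda$ the data are admissible and $M^{-1}=C^{-1}+O(\Lambda^{-2})$. Substitution in (\ref{fg}) gives (\ref{peakA}).

With $X'=(\Lambda\xi,\eta/\Lambda,\Lambda^2t)$ and $d=\Lambda^{-4}$,
\[
\partial_\kappa[\theta(\Lambda\kappa)]=X_1'+X_2'\kappa^{-2}+X_3'(\kappa+d\kappa^{-3}).
\]
The Wronskian of $1$, $\kappa^{-2}$ and $\kappa+d\kappa^{-3}$ is $-6\kappa^{-4}-6d\kappa^{-8}$, which is nonzero for all $0\le d\le1$. So the support of $w_0$ is covered by a bounded number of intervals, on each of which one of the first three derivatives of the phase is at least $|X'|/K$ in modulus. Integration by parts and van der Corput's lemma give $|\Phi|\le K(1+|X'|)^{-1/3}$. \hfill$\Box$

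\vspace{0.2cm}
For the remaining proofs we divide the indices $1,\dots,N$ into two sets $I_1$ and $I_2$, and write $M^{[1]}$ and $M^{[2]}$ for the corresponding principal submatrices. We call a Hermitian matrix \emph{split} if $M^{[1]}>0$ and $M^{[2]}<0$. A split matrix has at least $|I_1|$ positive and at least $|I_2|$ negative eigenvalues. It is therefore nonsingular, with exactly $|I_1|$ positive eigenvalues.

\vspace{0.2cm}
\noindent{\bf Lemma 3} \ Let each $\varphi_i$ be a finite linear combination of functions $(p\partial_p)^nE(p)$, with $\re p>0$ when $i\in I_1$ and $\re p<0$ when $i\in I_2$. Let $M$ be a Hermitian solution of (\ref{dM}) such that
\begin{equation}\label{lim}
\lim_{\xi\to-\infty}M^{[1]}\ge0,\qquad\lim_{\xi\to+\infty}M^{[2]}\le0 .
\end{equation}
Form $w_\nu$ by replacing each $(p\partial_p)^nE(p)$ with $w_\nu^{p,n}$. Put $C_\nu=M(0)+\nu^{-1/2}\Sigma$, where $\Sigma$ is diagonal with entries $1$ on $I_1$ and $-1$ on $I_2$. Then $(w_\nu,C_\nu)$ is admissible for large $\nu$, and the corresponding pair $(\varphi_\nu,M_\nu)$ tends to $(\varphi,M)$ with all derivatives, uniformly on compact sets.

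\vspace{0.1cm}
\noindent{\bf Proof} \ The limits (\ref{lim}) exist and do not depend on $(\eta,t)$, by (\ref{dM}) and the exponential decay of the relevant $\varphi_i$.

Fix $p=ie^s$ and let $\mathcal E(\sigma)=E(ie^\sigma)$. This is an entire function of $\sigma$, and $(p\partial_p)^nE(p)=\mathcal E^{(n)}(s)$. We claim that
\begin{equation}\label{conv}
J[w_\nu^{p,n}]=(-1)^n\int_{\mathbb R}\chi(\sigma-\re s)\,G_\nu^{(n)}(\sigma-s)\,\mathcal E(\sigma)\,d\sigma=\mathcal E^{(n)}(s)+O(\nu^{-1}).
\end{equation}
The claim is made in the $C^m$ norm on any compact set, and also in the $L^2$ norm on the ray $\eta=t=0$, $\xi\re p<0$.

Replace the segment $|\sigma-\re s|\le4$ by the other three sides of the rectangle whose opposite side passes through $s$. On that opposite side $\sigma-s$ is real, and $\mathcal E$ is a smooth function of $\sigma$ in both norms. After $n$ integrations by parts, Taylor's formula shows that this side contributes $\mathcal E^{(n)}(s)+O(\nu^{-1})$. On the vertical sides, and on the real segments $4\le|\sigma-\re s|\le5$, we have $\re[(\sigma-s)^2]\ge16-\pi^2>6$. There $G_\nu^{(n)}=O(e^{-6\nu})$, which settles the $C^m$ norm. For the $L^2$ norm we use Plancherel's theorem on the real segments. On the vertical sides we use $\|\mathcal E(\sigma)\|_{L^2}=|2\re(ie^\sigma)|^{-1/2}$, which is integrable. This proves (\ref{conv}).

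Hence $\varphi_\nu\to\varphi$. Since $M_\nu(0)=C_\nu\to M(0)$, the equations (\ref{dM}) give $M_\nu\to M$. By (\ref{Mpm}), (\ref{lim}) and the $L^2$ form of (\ref{conv}),
\[
M_{\nu,-}^{[1]}\ge\nu^{-1/2}-K\nu^{-1}>0,\qquad M_{\nu,+}^{[2]}\le-\nu^{-1/2}+K\nu^{-1}<0
\]
for large $\nu$. As $M_{\nu,-}\le M_{\nu,+}$, both matrices are split. So the data are admissible. \hfill$\Box$

\vspace{0.2cm}
\noindent{\bf Proof of Theorem 3} \ The pair (\ref{OY}) satisfies (\ref{dM}). We have $(p\partial_p)^nE=(\ell_p^n+\cdots)E$, where
\[
\ell_p=p\xi-\eta/p-i(p^2+p^{-2})t
\]
and the dots denote a polynomial in $X$ of lower degree. So a linear combination of such functions which vanishes for all $\xi$ at one $(\eta,t)$ has zero coefficients. Since $f\not\equiv0$, the $\varphi_i$ are therefore linearly independent functions of $\xi$ for every $(\eta,t)$. Divide the indices according to the sign of $\re p_i$. Then $M^{[1]}$ is a Gram matrix in $L^2(-\infty,\xi)$, and $-M^{[2]}$ is a Gram matrix in $L^2(\xi,\infty)$. Hence $M$ is split everywhere, and the solution is nonsingular. Both limits in (\ref{lim}) are zero, so Lemma 3 proves (b).

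We turn to (a). For each distinct value $p$ among the $p_i$, let $V_p$ be the span of the $\varphi_i$ with $p_i=p$, and let $N_p=\dim V_p$. It is a subspace of
\[
U_p=\operatorname{span}\{(p\partial_p)^nE(p):0\le n\le\max_in_i\}.
\]
The formulas (\ref{OY}) define a nonsingular solution for \emph{every} choice of $N_p$-dimensional subspaces $V_p\subset U_p$, by the argument above. A change of basis $\varphi\to S\varphi$, $M\to SMS^\dagger$ leaves $A$ unchanged. So at each $X$, the value of $A$ is a continuous function on a compact product of Grassmannians. Translations of $X$ preserve $U_p$, and translating the subspaces translates the solution.

Choose a basis $P_iE(p)$ of $V_p$ with $P_i=\ell_p^{r_i}+\cdots$ and $r_1<\dots<r_{N_p}$. The Wronskian $\Theta_p$ of the $P_i$ with respect to $\xi$ is a polynomial in $X$. Its leading homogeneous part is a nonzero multiple of $\ell_p^{d_p}$, where $d_p=\sum_i(r_i-i+1)$. We claim that
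\begin{equation}\label{triv}
|A|\equiv\sqrt2\quad\text{if and only if all }d_p=0 .
\end{equation}
Indeed, $M_{ij}$ is the unique $\xi$-antiderivative of $\varphi_i\bar\varphi_j$ that is a polynomial times $E(p_i)\overline{E(p_j)}$. Expanding each $P_i$ in its Taylor series in $\xi$ gives
\[
f=\prod_i|E(p_i)|^2\,\det(Y\Gamma Y^\dagger).
\]
Here $Y$ is block diagonal, with rectangular blocks $(\partial_\xi^nP_i)_{i,n}$. The constant matrix $\Gamma$ is the value at $\xi=0$ of the antiderivative matrix formed from the functions $\xi^ne^{p\xi}/n!$. Every principal submatrix of $\Gamma$ is split, hence nonsingular. Among the maximal minors of $Y$, the one equal to $\prod_p\Theta_p$ has strictly the largest degree. By the Cauchy-Binet formula, the leading part of $\det(Y\Gamma Y^\dagger)$ is a nonzero multiple of $\prod_p|\ell_p|^{2d_p}$.

If all $d_p=0$, this polynomial is constant, and (\ref{logf}) gives $|A|\equiv\sqrt2$. Conversely, let $|A|\equiv\sqrt2$. By (\ref{logf}), at $t=0$ the polynomial is a function of $\xi$ times a function of $\eta$, so its leading part is a monomial. This forces all $d_p=0$, and (\ref{triv}) is proved.

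Now suppose that $d_p>0$ for some $p$. Since $\re p\ne0$, the real linear forms $\re\ell_p$ and $\im\ell_p$ are independent. Complete them by a third linear coordinate $z$. For large fixed $z$, the polynomial $\Theta_p$ has winding number $d_p$ on the circle $|\ell_p|=z$, so it vanishes inside. Thus $\Theta_p$ has real zeros $X_n\to\infty$. Translate all the subspaces by $X_n$ and pass to a convergent subsequence. The Wronskian of the limit of $V_p$ vanishes at the origin, so it has positive degree. By (\ref{triv}), the limiting solution $A'$ satisfies $|A'(X)|\neq\sqrt2$ at some $X$. Since $A(X+X_n)\to A'(X)$, statement (a) follows. \hfill$\Box$

\vspace{0.2cm}
For Theorem 4 we work at $t=0$ on the square $B=\{0\le\xi,\eta\le L\}$. A \emph{Gram pair} on $B$ consists of a smooth vector $\varphi$ of any length with $\varphi_{\xi\eta}=\varphi$, and a Hermitian matrix $M$ that is invertible on $B$ and satisfies the first two equations of (\ref{dM}). The identities (\ref{logf}) hold for such pairs. We associate with the pair the triple $Z=(q,\alpha,\beta)$, where
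\[
q=1-\varphi_\eta^\dagger M^{-1}\varphi,\qquad\alpha(\xi)=(\log|\det M|)_\xi(\xi,0),\qquad\beta(\eta)=(\log|\det M|)_\eta(0,\eta).
\]

\vspace{0.1cm}
\noindent{\bf Lemma 4} \ For every $m\ge1$ these triples are dense in the real Banach space
\[
\mathcal X=C^m(B;\mathbb C)\times C^m([0,L];\mathbb R)\times C^m([0,L];\mathbb R).
\]

\noindent{\bf Proof} \ Let $\mathcal S$ be the closure of the set of triples. It contains $(1,0,0)$.

\emph{Step 1: the Goursat problem.} Give $C^m(B)$ the equivalent norm
\[
\max_{j+l\le m}\lambda^{-j-l}\sup_Be^{-\lambda(\xi+\eta)}|\partial_\xi^j\partial_\eta^lG|,\qquad\lambda\ge1 .
\]
By Leibniz's rule, an integral operator over $[0,\xi]$, over $[0,\eta]$, or over both, with a $C^m$ kernel, has norm $O(1/\lambda)$. So the identity plus a sum of such Volterra operators is invertible. In particular, for $q\in C^m(B)$ and smooth complex functions $a,b$, the problem
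\begin{equation}\label{dirac}
u_\eta=qv,\qquad v_\xi=\bar qu,\qquad u(\xi,0)=a(\xi),\qquad v(0,\eta)=b(\eta)
\end{equation}
has a unique solution in $C^m(B)$. It depends continuously on $q$, and it is smooth if $q$ is smooth. The form $|u|^2d\xi+|v|^2d\eta$ is closed. Let $\Omega$ be its primitive with $\Omega(0,0)=0$.

\emph{Step 2: the binary Darboux transformation.} Let $Z$ come from a Gram pair. Let $\kappa\neq0$ be real with $|\kappa|\sup\Omega<1$, and put $\omega=\kappa^{-1}+\Omega$. Direct differentiation shows that $(M^{-1}\varphi,M^{-1}\varphi_\eta)$ satisfies the differential equations in (\ref{dirac}). Hence there is a row vector $r$ with
\[
r_\xi=u\,\varphi^\dagger M^{-1},\qquad r_\eta=v\,\varphi_\eta^\dagger M^{-1}.
\]
Define
\[
S=\begin{pmatrix}I&0\\r&1\end{pmatrix},\qquad
\tilde\varphi=S\begin{pmatrix}\varphi\\u\end{pmatrix},\qquad
\tilde M=S\begin{pmatrix}M&0\\0&\omega\end{pmatrix}S^\dagger .
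\]
The definition of $q$ gives $(u+r\varphi)_\eta=v+r\varphi_\eta$ and $(v+r\varphi_\eta)_\xi=u+r\varphi$. Thus $\tilde\varphi_{\xi\eta}=\tilde\varphi$. Moreover,
\[
S^{-1}\tilde M_\xi(S^\dagger)^{-1}=\begin{pmatrix}\varphi\varphi^\dagger&\bar u\varphi\\u\varphi^\dagger&|u|^2\end{pmatrix},\qquad
S^{-1}\tilde M_\eta(S^\dagger)^{-1}=\begin{pmatrix}\varphi_\eta\varphi_\eta^\dagger&\bar v\varphi_\eta\\v\varphi_\eta^\dagger&|v|^2\end{pmatrix}.
\]
So $(\tilde\varphi,\tilde M)$ is a Gram pair. Its triple is
\begin{equation}\label{step}
\Big(q-\frac{\kappa u\bar v}{1+\kappa\Omega},\ \ \alpha+\frac{\kappa|a|^2}{1+\kappa\Omega(\xi,0)},\ \ \beta+\frac{\kappa|b|^2}{1+\kappa\Omega(0,\eta)}\Big).
\end{equation}
By continuity, (\ref{step}) lies in $\mathcal S$ for every $Z\in\mathcal S$ with $|\kappa|\sup\Omega<1$. Let $\mathcal T_Z$ be the real span of the vectors $Y^{a,b}=(-u\bar v,|a|^2,|b|^2)$. Composing finitely many steps (\ref{step}), with parameters of either sign, we obtain for each $Y\in\mathcal T_Z$ points
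\begin{equation}\label{tangent}
Z+\kappa Y+o(\kappa)\in\mathcal S\qquad(\kappa\to0).
\end{equation}

\emph{Step 3: $\mathcal T_Z$ is dense in $\mathcal X$.} The solutions of (\ref{dirac}) with data $(a,0)$ and $(0,b)$ have the form
\[
u^a=a(\xi)+\int_0^\xi k_{11}a(s)\,ds,\quad v^a=\int_0^\xi k_{21}a(s)\,ds,\quad
u^b=\int_0^\eta k_{12}b(s')\,ds',\quad v^b=b(\eta)+\int_0^\eta k_{22}b(s')\,ds' .
\]
The kernels $k_{j1}(\xi,\eta;s)$ solve $k_{11}=\int_0^\eta qk_{21}\,d\eta'$ and $k_{21}=\bar q(s,\eta)+\int_s^\xi\bar qk_{11}\,d\xi'$. They are of class $C^m$ by the argument of Step 1, with weight $e^{-\lambda(\xi-s+\eta)}$. The kernels $k_{j2}(\xi,\eta;s')$ are obtained symmetrically. Therefore
\[
Y^{a,b}-Y^{a,0}-Y^{0,b}=-(u^a\bar v^b+u^b\bar v^a,0,0)=-\big(\mathcal L[a(\xi)\bar b(\eta)],0,0\big),
\]
where
\[
\mathcal LG=G+\int_0^\xi k_{11}G(s,\eta)\,ds+\int_0^\eta\bar k_{22}G(\xi,s')\,ds'
+\int_0^\xi\!\!\int_0^\eta\big[k_{11}\bar k_{22}G(s,s')+k_{12}\bar k_{21}\overline{G(s,s')}\big]ds'ds .
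\]
By Step 1, $\mathcal L$ is a real-linear isomorphism of $C^m(B;\mathbb C)$. Sums of products $a\bar b$ include all polynomials. So the closure of $\mathcal T_Z$ contains $C^m(B;\mathbb C)\times\{0\}\times\{0\}$. Every smooth real function is a difference $|a_1|^2-|a_2|^2$ with smooth $a_1,a_2$. Hence the vectors $Y^{a,0}$ and $Y^{0,b}$ supply the other two components.

\emph{Step 4: conclusion.} Let $Z_*\in\mathcal X$. Apply Ekeland's variational principle \cite{Ekeland} to the continuous nonnegative function $\|\cdot-Z_*\|$ on the complete metric space $\mathcal S$. It gives $Z\in\mathcal S$ with
\[
\|Z'-Z_*\|\ge\|Z-Z_*\|-\tfrac12\|Z'-Z\|\qquad\text{for all }Z'\in\mathcal S .
\]
Suppose that $d=\|Z-Z_*\|>0$. Choose $Y\in\mathcal T_Z$ within $d/10$ of $Z_*-Z$, and take $Z'$ from (\ref{tangent}) with small $\kappa>0$. The left side is at most $d-0.9\kappa d+o(\kappa)$, while the right side is at least $d-0.55\kappa d+o(\kappa)$. This is a contradiction. So $Z_*=Z\in\mathcal S$. \hfill$\Box$

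\vspace{0.2cm}
\noindent{\bf Lemma 5} \ Let $\phi$ be a smooth solution of $\phi_{\xi\eta}=\phi$ on $B$, let $m\ge1$ and let $\delta>0$. There is a finite linear combination $\psi$ of the functions $e^{p\xi+\eta/p}$ with $\re p>0$ such that
\[
\|\psi-\phi\|_{C^m(B)}+\|\psi(\cdot,0)\|_{L^2(-\infty,0)}<\delta .
\]

\noindent{\bf Proof} \ Let $\mu\in C^m(B)^*$ and $h\in L^2(-\infty,0)$ satisfy
\[
F(p):=\mu\big(e^{p\xi+\eta/p}\big)=-\int_{-\infty}^0h(\xi)e^{p\xi}d\xi\qquad(\re p>0).
\]
By the Hahn-Banach theorem it is enough to show that $\mu(\phi)=0$.

The function $F$ is holomorphic for $p\ne0$. For $\re p\le0$ we have $|F|\le K(|p|+|p|^{-1})^m$, because $\xi,\eta\ge0$ on $B$. For $\re p>0$ the Cauchy-Schwarz inequality gives $|F|\le K(\re p)^{-1/2}$. Hence the mean of $|F|$ over the circle $|p|=\rho$ is at most $K(\rho+\rho^{-1})^m$, and $F$ is a Laurent polynomial. The bound $|F|\le Kp^{-1/2}$ for real $p>0$ then forces $F\equiv0$.

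So $\mu$ annihilates every Laurent coefficient $\sum_{j-l=n}\xi^j\eta^l/(j!\,l!)$ of $e^{p\xi+\eta/p}$. These coefficients span the solutions with polynomial values on the edges $\xi=0$ and $\eta=0$. Every solution satisfies the Volterra equation
\[
\phi=\phi(\xi,0)+\phi(0,\eta)-\phi(0,0)+\int_0^\xi\!\!\int_0^\eta\phi ,
\]
so it depends continuously in $C^m$ on its edge values. Polynomials are dense in $C^m([0,L])$, and therefore $\mu(\phi)=0$. \hfill$\Box$

\vspace{0.2cm}
\noindent{\bf Proof of Theorem 4} \ A translation by $X_0$ multiplies $w$ by a smooth phase, replaces $C$ by $M(X_0)$, and leaves $M_\pm$ unchanged. It thus preserves admissibility, and we may assume that $D\subset B$.

Choose a smooth real function $W$ with $W_{\xi\eta}=1-|A_0|^2/2$. By the constraint on $Q_0$, the function $Q_0-\epsilon+2W_{xx}$ is annihilated by $\partial_\xi\partial_\eta$. After adding to $W$ a function of $\xi$ and a function of $\eta$, we therefore have $Q_0=\epsilon-2W_{xx}$. By Lemma 4, with $m+1$ in place of $m$, there is a Gram pair whose triple is as close as we wish to
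\[
\big(A_0/\sqrt2,\ W_\xi(\xi,0),\ W_\eta(0,\eta)\big).
\]
By (\ref{logf}), $(\log|f|)_\xi=\alpha+\int_0^\eta(1-|q|^2)d\eta'$ and $(\log|f|)_\eta=\beta+\int_0^\xi(1-|q|^2)d\xi'$. The derivatives of $W$ obey the same formulas with the target triple. So the fields $(A,Q)$ of the pair are as close as we wish to $(A_0,Q_0)$ in $C^m(B)$. We now fix this pair.

The signature of $M$ is constant on $B$, and $M(0,0)\le M(L,L)$. A maximal positive subspace of $M(0,0)$ and a maximal negative subspace of $M(L,L)$ therefore meet only in zero, and their dimensions add up to $N$. After a constant change of basis, which does not alter $(A,Q)$, we may assume that
\[
M^{[1]}(0,0)>0,\qquad M^{[2]}(L,L)<0 .
\]
For $i\in I_1$, approximate $\varphi_i$ by Lemma 5. For $i\in I_2$, use the same lemma after the reflection $(\xi,\eta)\to(L-\xi,L-\eta)$. In the second case we obtain sums of exponentials with $\re p<0$ that are small in $L^2$ on the ray $\eta=L$, $\xi>L$. Extend all the exponentials in time as $E(p)$, and call the resulting vector $\hat\varphi$. Let $\hat M$ be the solution of (\ref{dM}) for $\hat\varphi$ that equals $M(0,0)$ at the origin.

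If the errors in Lemma 5 are small enough in $C^{m+2}(B)$, then $\hat M$ is invertible on $B$, and the fields of $(\hat\varphi,\hat M)$ are as close as we wish to those of $(\varphi,M)$ in $C^m(B)$. The limit of $\hat M^{[1]}$ as $\xi\to-\infty$ along $\eta=t=0$ is close to $M^{[1]}(0,0)$. The limit of $\hat M^{[2]}$ as $\xi\to+\infty$ along $\eta=L$, $t=0$ is close to $M^{[2]}(L,L)$. Hence $\hat M$ satisfies (\ref{lim}). Lemma 3 now provides admissible data whose solutions at $t=0$ converge to the fields of $(\hat\varphi,\hat M)$ in $C^m(B)$. This completes the proof. \hfill$\Box$

\end{document}
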